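\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{examples}{Examples}
\newtheorem{conjecture}{Conjecture}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FF}{\mathbb F}

\title[Generically Multiply Transitive Actions]{Generically Multiply Transitive Actions on Arbitrary Groups of Finite Morley Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

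\begin{document}

\begin{abstract}
Let a group $G$ of finite Morley rank act definably and generically $m$-transitively by automorphisms on a connected group $V$. Berkman and Borovik identified the action when $V$ is solvable and $\rk(V)\leqslant m$. We remove solvability and extend the range to $\rk(V)<2m$: then $V$ has a unique $G$-minimal top factor, and $G$ acts on it as a group between $\SL_d(F)$ and $\GL_d(F)$. We also prove that $\rk(V)\geqslant m(m+1)/2$ if $V$ is not abelian. Both bounds are optimal. As an application, we show that the degree of generic transitivity of a transitive action on a set of rank $n$ is at most $4n+5$. This gives the linear bound on the base size of connected primitive groups conjectured by Borovik and Deloro.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic groups are seldom multiply transitive, but they often have a dense orbit on tuples. Popov \cite{popov} studied such actions, and Borovik and Cherlin \cite{borche} carried the notion over to groups of finite Morley rank.

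\begin{definition}
A definable action of a group $G$ of finite Morley rank on a set $X$ is \emph{generically $m$-transitive} if $G$ has an orbit on $X^m$ whose complement has rank less than $\rk(X^m)$.
\end{definition}

The action of $\PGL_{n+1}$ on projective $n$-space is generically $(n+2)$-transitive. The Borovik--Cherlin conjecture \cite[Problem 9]{borche} says that no other faithful transitive action of a connected group on a set of rank $n$ is. It is known for $n\leqslant 2$ \cite{altwis}, and for algebraic groups by work of Freitag and Moosa \cite{fm} and of Karhum\"aki and Ramsey \cite{kr}. In the general setting, the main result concerns actions by automorphisms. It completes a series of papers surveyed in \cite{bbaffine}.

\begin{fact}{\rm (Berkman and Borovik \cite[Theorem 1]{bbsolvable})}\label{bb}
If $G$ acts definably, faithfully and generically $m$-transitively on a connected solvable group $V$ with $0<\rk(V)\leqslant m$, then this is the natural action of $\GL_m(F)$ on $F^m$ for an algebraically closed field $F$.
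\end{fact}

For non-solvable $V$, the inequality $\rk(V)\geqslant m$ was obtained in \cite{bbsolvable} from a theorem of Alt\i nel and Wiscons \cite{aw2022}, assuming that the action is generically sharply $m$-transitive and that $V$ has no involutions. Our main theorem makes no assumption on the structure of $V$, and doubles the range of ranks.

\begin{theorem}\label{main}
Let $G$ be a group of finite Morley rank acting definably and generically $m$-transitively on a connected group $V$ with $0<\rk(V)<2m$. Then the following hold.
\begin{itemize}
\item[(a)] $V$ is solvable. It is abelian, except possibly when $m=2$ and $\rk(V)=3$.
\item[(b)] $V$ has a unique maximal proper $G$-invariant definable connected normal subgroup $W$.
\item[(c)] $V/W\cong F^d$, where $d\geqslant m$ and $F$ is an algebraically closed field of Morley rank $1$. The group induced by $G$ on $V/W$ lies between $\SL_d(F)$ and $\GL_d(F)$.
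\end{itemize}
\end{theorem}

\begin{corollary}\label{nosolv}
Fact~\ref{bb} holds for every connected group $V$, solvable or not.
\end{corollary}

The non-abelian case is governed by an inequality valid for all $m$.

\begin{theorem}\label{class}
Let $G$ be a group of finite Morley rank acting definably and generically $m$-transitively on a connected group $V\neq 1$. Let $c$ be the nilpotency class of $V$, with $c=\infty$ if $V$ is not nilpotent. Then
\[
\rk(V)\geqslant\sum_{k=1}^{\min(c,m)}\binom mk .
\]
In particular, $\rk(V)\geqslant m(m+1)/2$ if $V$ is not abelian, and $\rk(V)\geqslant 2^m-1$ if $V$ is not nilpotent.
\end{theorem}

\begin{examples}
Let $F$ be a pure algebraically closed field with $\operatorname{char}F\neq2$. Each of the following actions is generically $m$-transitive.
\begin{enumerate}
\item Let $m\geqslant 2$ and $V=F^m\times\Lambda^2F^m$, with $(a,s)(b,t)=(a+b,s+t+a\wedge b)$. Let $G=\Hom(F^m,\Lambda^2F^m)\rtimes\GL_m(F)$. Thus the bound $m(m+1)/2$ is attained for every $m$, and the exception in Theorem~\ref{main}(a) occurs.
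\item Let $\GL_m(F)\times\GL_m(F)$ act on $F^m\oplus F^m$. Thus (b) fails at $\rk(V)=2m$ for every $m$. The action of $\operatorname{GSp}_4(F)$ on $F^4$, with $m=2$, shows that (c) can fail there too.
\item Let $V=F^m\oplus W$ and $G=\Hom(F^m,W)\rtimes(\GL_m(F)\times G_0)$, with $G_0\leqslant\GL(W)$ any algebraic group. Thus the action on $W$ in Theorem~\ref{main} can be arbitrary.
\end{enumerate}
\end{examples}

In Section~\ref{primitive} we turn to permutation groups. Part (a) of the next corollary extends \cite[Corollary 3]{bbsolvable}, and part (b) proves \cite[Conjecture 2]{bbsolvable}.

\begin{corollary}\label{regular}
Let $G$ be a connected definably primitive permutation group of finite Morley rank, generically $t$-transitive on a set $X$ of rank $n\geqslant1$. Let $S$ be a definable regular normal subgroup of $G$.
\begin{itemize}
\item[(a)] If $S$ is abelian and $t>n/2+1$, then $G$ is $\operatorname{ASL}_n(F)$ or $\operatorname{AGL}_n(F)$ acting on affine space.
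\item[(b)] If $S$ is simple and non-abelian, then $t<n$ and $2^{t-1}\leqslant n+1$.
\end{itemize}
\end{corollary}

Borovik and Cherlin \cite{borche} showed that the rank of a primitive group is bounded in terms of $\rk(X)$. We do not prove their conjecture, but we obtain the order of growth that it predicts.

\begin{theorem}\label{linear}
If a group of finite Morley rank acts definably, transitively and generically $t$-transitively on a set of rank $n\geqslant1$, then $t\leqslant4n+5$.
\end{theorem}

\begin{corollary}\label{base}
A connected definably primitive permutation group of finite Morley rank on a set of rank $n\geqslant 1$ has a base of size at most $5n+5$, and has rank at most $9n(n+1)/2$.
\end{corollary}

This is the bound on base size asked for in \cite[Conjecture 1]{bordel}. We do not address the second assertion of that conjecture, on the genericity of minimal bases.

\section{Useful Facts}

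Our general references are \cite{abc,bn}. All groups have finite Morley rank and all actions are definable; actions on groups are by automorphisms. We work in a saturated model and name the parameters of the action. The definable hull of $Y$ is $d(Y)$. A nontrivial connected group is \emph{$G$-minimal} if it has no proper nontrivial $G$-invariant definable connected subgroup. A \emph{decent torus} is a definable divisible abelian group which is the definable hull of its torsion.

\begin{fact}{\rm \cite{bn,pw}}\label{sylow}
Sylow $2$-subgroups are conjugate and locally finite. Each has a subgroup of finite index which is a central product of a $2$-unipotent group and a $2$-torus. They map onto Sylow $2$-subgroups of definable quotients. A group without involutions is uniquely $2$-divisible, and so are its definable sections.
\end{fact}

\begin{fact}{\rm \cite{cherlin,frecontori}}\label{tori}
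Maximal decent tori are conjugate, and map onto maximal decent tori of definable quotients. If $T$ is a decent torus of $G$, then $N_G(T)/C_G(T)$ is finite. If $G$ is connected, the union of the conjugates of $C_G^\circ(T)$ is generic in $G$.
\end{fact}

\begin{fact}{\rm \cite{bbc,burche}}\label{toral}
Let $G$ be connected. If its Sylow $2$-subgroups are finite, they are trivial. If $G$ has no nontrivial $2$-unipotent subgroup, then every $2$-element lies in a $2$-torus, and a $2$-element centralising a maximal $2$-torus lies in that torus.
\end{fact}

\begin{fact}{\rm \cite[Chapter X]{abc}, \cite{bbc}}\label{even}
Let $G$ be connected. Then $G/O_2^\circ(G)=S*Q$, where $S$ is a central product of quasisimple algebraic groups over algebraically closed fields of characteristic $2$, and $Q$ is connected with no nontrivial $2$-unipotent subgroup. If $G$ has no nontrivial $2$-torus, then $O_2(G)=O_2^\circ(G)$ is $2$-unipotent and $Q$ has no involutions.
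\end{fact}

\begin{fact}{\rm \cite[Fact 3.3]{bbnotsharp}, \cite[Corollary I.8.4]{abc}}\label{pp}
On a nontrivial connected elementary abelian $2$-group, a $2$-torus acts trivially, and a $2$-unipotent group centralises an infinite subgroup.
\end{fact}

\begin{fact}{\rm \cite[Chapters 8 and 9]{bn}, \cite{wagner}}\label{fields}
\begin{itemize}
\item[(a)] If a connected solvable group $H$ acts nontrivially on an $H$-minimal abelian group $A$, then the image of $H$ generates a definable algebraically closed field $K$ in $\End(A)$, and $A\cong K^+$.
\item[(b)] An infinite field $K$ has no infinite proper definable subfield and no nontrivial definable group of automorphisms. In positive characteristic, every definable subgroup of $(K^*)^r$ is the definable hull of its torsion.
\end{itemize}
\end{fact}

\begin{fact}\label{small}
Let a connected non-solvable group $G$ act faithfully on a $G$-minimal abelian group $V$.
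\begin{itemize}
\item[(a)] {\rm \cite{deloro}} If $\rk(V)=2$, then $V\cong F^2$ and $G$ is $\SL_2(F)$ or $\GL_2(F)$ in its natural action.
\item[(b)] {\rm \cite{bingo,frecon}} If $\rk(V)=3$, then $V\cong F^3$, and $G$ is $\PSL_2(F)\times Z(G)$ in the adjoint action or $\SL_3(F)*Z(G)$ in the natural action.
\end{itemize}
Here $F$ is an algebraically closed field. Moreover, a simple group of rank $3$ is isomorphic to some $\PSL_2(F)$ {\rm \cite{frecon}}.
\end{fact}

\begin{fact}\label{knownlin}
Let a connected group $G\neq1$ act faithfully on a connected abelian group $V$. In each of the following cases, $V$ has a definable structure of a finite dimensional vector space over an algebraically closed field, for which $G$ is linear.
\begin{itemize}
\item[(a)] {\rm (Loveys and Wagner; see \cite[Theorem A.20]{bn})} $V$ is torsion-free and $G$-minimal.
\item[(b)] {\rm (\cite[Theorem 2]{bbsolvable}, based on \cite{avb})} $V$ has prime exponent $p$ and no proper nontrivial $G$-invariant subgroup, and $G$ has a definable normal subgroup which is a quasisimple algebraic group over an algebraically closed field of characteristic $p$.
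\end{itemize}
\end{fact}

\begin{fact}{\rm \cite{mclaughlin}}\label{mcl}
Let $V$ be a finite dimensional vector space over a field $F\neq\FF_2$. An irreducible subgroup of $\SL(V)$ generated by root subgroups $\{1+\lambda N:\lambda\in F\}$, where $N$ has rank one and $N^2=0$, is $\SL(V)$ or $\operatorname{Sp}(V)$.
\end{fact}

The following remarks will be used without comment. Let $G$ act generically $m$-transitively on a connected group $V$. The same is then true of $G^\circ$, and of the action on every quotient of $V$ by a $G$-invariant definable normal subgroup. Also $\rk(G)\geqslant m\rk(V)$. We always write $x_1,\dots,x_m$ for independent generic elements of $V$. A definable permutation of $V^m$ commuting with $G$ preserves the generic orbit. Hence inverting one of the $x_i$, permuting them, or replacing $x_i$ by $x_ix_j$ with $j\ne i$, is realised by an element of $G$. The use of the resulting sign changes goes back to \cite{bbsharp}.

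\section{Proof of Theorem~\ref{class}}

We first reduce to groups without involutions and to $2$-groups.

\begin{proposition}\label{notorus}
Let $G$ act generically transitively on a connected group $V$. Then $V$ has no nontrivial decent torus, and $V/O_2(V)$ has no involutions. If $V/O_2(V)$ is nilpotent, then $V$ is nilpotent, and is the direct product of $O_2(V)$ and a characteristic definable subgroup without involutions.
\end{proposition}

\begin{proof}
Let $\hat G=V\rtimes G$ act on $V$ by conjugation, with generic orbit $\mathcal O$. Let $T$ be a maximal decent torus of $V$ and $C=C_V^\circ(T)$. By Fact~\ref{tori}, the union of the $V$-conjugates of $\mathcal O\cap C$ is generic in $V$, and has rank at most $\rk(V/C)+\rk(\mathcal O\cap C)$. So $\mathcal O\cap C$ is generic in $C$.

Take $x$ generic in $C$. For $t\in T$ generic over $x$, there is $g\in\hat G$ with $x^g=xt$. Both $T$ and $T^g$ are maximal decent tori of $C_V(xt)$, so we may choose $g\in N_{\hat G}(T)$. Put
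\[
K=\{g\in C_{\hat G}(T):x^g\in xT\},\qquad \theta(g)=x^{-1}x^g .
\]
Then $\theta:K\to T$ is a homomorphism. It is onto, because $N_{\hat G}(T)/C_{\hat G}(T)$ is finite and $T$ is connected. Let $S\geqslant T$ be a maximal decent torus of $K$, so that $\theta(S)=T$. We have $s^{x^k}=s\theta(s)^{-k}$ for $s\in S$. Thus $x$ normalises $S$, and some $x^k$ with $k>0$ centralises it. So $T$ has finite exponent, and $T=1$.

The same conclusion holds for $V/O_2(V)$, which therefore has no involutions by Fact~\ref{even}. Suppose that this quotient is nilpotent. If $V$ acted nontrivially on a $V$-minimal section of $O_2(V)$, it would have a nontrivial decent torus as a quotient, by Fact~\ref{fields}. This is impossible, so $V$ is nilpotent. By the structure of connected nilpotent groups \cite[Chapter 6]{bn}, it is the direct product of a torsion-free group and $p$-unipotent groups.
\end{proof}

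Let an elementary abelian $2$-group $E$ act on a group $V$. For a character $\chi:E\to\{\pm1\}$, define the \emph{weight set}
\[
V_\chi=\{v\in V: v^e=v^{\chi(e)}\text{ for all }e\in E\}.
\]
The next lemma is classical for $|E|=2$.

\begin{lemma}\label{weights}
Let $V$ have no involutions and let $E$ be finite.
\begin{itemize}
\item[(a)] There is a definable bijection $\prod_\chi V_\chi\to V$. In particular, $\rk(V)=\sum_\chi\rk(V_\chi)$. If $V$ is connected, each $V_\chi$ has degree $1$, and so is $\{1\}$ or infinite.
\item[(b)] Weight sets map onto weight sets in $E$-equivariant definable quotients.
\item[(c)] If $\alpha,\beta\in E$ and only $1$ is inverted by both, then $[V,\alpha]$ and $[V,\beta]$ commute.
\end{itemize}
\end{lemma}

\begin{proof}
For $a,b\in V$, the equation $za^{-1}z=b$ says that $(za^{-1})^2=ba^{-1}$. So it has a unique solution, namely
\[
z=a^{1/2}(a^{-1/2}ba^{-1/2})^{1/2}a^{1/2}.
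\]
The equation is symmetric in $a$ and $b$.

Let $Y$ be a weight set for a subgroup of $E$, and let $\beta\in E$. Then $Y$ is closed under $\beta$, inversion, square roots and $(u,v)\mapsto uvu$. Let $Y^+$ and $Y^-$ be the sets of elements of $Y$ fixed and inverted by $\beta$. We claim that $(u,v)\mapsto uvu$ is a bijection $Y^+\times Y^-\to Y$.

If $w=uvu$, then $u^2w^{-1}u^2=w^\beta$, which determines $u$ and hence $v$. Conversely, given $w\in Y$, let $z\in Y$ solve $zw^{-1}z=w^\beta$. By symmetry and uniqueness, $z^\beta=z$. Then $u=z^{1/2}\in Y^+$ and $v=u^{-1}wu^{-1}\in Y^-$. This proves the claim.

Iterating the claim gives (a). The resulting bijection commutes with equivariant homomorphisms, which gives (b).

For (c), the claim shows that $\alpha$ fixes every element inverted by $\beta$. Hence $\alpha$ centralises $[V,\beta]$. This subgroup is normal in $V$, so it is centralised by all $V$-conjugates of $\alpha$, and therefore by $[V,\alpha]$.
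\end{proof}

\begin{proposition}\label{odd}
Theorem~\ref{class} holds if $V$ has no involutions.
\end{proposition}

\begin{proof}
Choose $e_i\in G$ inverting $x_i$ and fixing the other $x_j$. For $\emptyset\neq S\subseteq\{1,\dots,m\}$, put $D_S=d(x_i:i\in S)$. The restrictions of the $e_i$ to $D_S$ do not depend on the choice made. They commute, have order at most $2$, and are trivial for $i\notin S$. Let $B_S$ be the set of elements of $D_S$ inverted by all $e_i$ with $i\in S$. It is definable over $\{x_i:i\in S\}$.

We claim that if $B_S=\{1\}$, then $V$ is nilpotent of class less than $|S|$. We use induction on $|S|$, for all $V$ at once. If $S=\{i\}$, then $x_i\in B_S$, so $V=1$.

Now let $S=S'\cup\{j\}$ with $j\notin S'\neq\emptyset$, and fix $i\in S'$. Let $C$ be the centraliser in $D_S$ of all $e_ie_l$ with $l\in S'$. An element of $C$ inverted by $e_i$ and $e_j$ lies in $B_S$, and so is trivial. Since $B_{S'}\subseteq[C,e_i]$ and $x_j\in[C,e_j]$, Lemma~\ref{weights}(c) shows that $x_j$ centralises $B_{S'}$. But $x_j$ is generic over the parameters of $B_{S'}$, so $B_{S'}\subseteq Z(V)$. By Lemma~\ref{weights}(b), the corresponding set for $V/Z(V)$ is trivial. The claim follows by induction.

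Let $H$ be the pointwise stabiliser of $x_1,\dots,x_m$. By Fact~\ref{sylow}, some finite $2$-subgroup $P$ of $H\langle e_1,\dots,e_m\rangle$ covers the quotient $E\cong\mathbb Z_2^m$ by $H$. The group $W=C_V(P\cap H)$ is connected, by Lemma~\ref{weights}(a) applied along a central series of $P\cap H$ with factors of order $2$. It contains every $D_S$, and $E$ acts on it. The sets $B_S$ lie in distinct weight sets of $W$, and they are nontrivial when $|S|\leqslant c$. Each of these weight sets contributes at least $1$ to $\rk(W)$.
\end{proof}

For $2$-groups, we count idempotents instead of weights; compare \cite{avb}.

\begin{lemma}\label{idem}
Let $\Sigma$ act on a connected elementary abelian $2$-group $B$, and let $L\leqslant B$ be a finite $\Sigma$-invariant subgroup. If the image of $\FF_2[\Sigma]$ in $\End(L)$ contains $r$ nonzero orthogonal idempotents, then $r\leqslant\rk(B)$.
\end{lemma}

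\begin{proof}
We use induction on $\rk(B)$. If $B_1\leqslant B$ is invariant, each idempotent is nonzero on $L\cap B_1$ or on $L/(L\cap B_1)$. So we may assume that $B$ is $\Sigma$-minimal and that $\Sigma$ is faithful.

If $\Sigma$ is finite, the idempotents lift to orthogonal idempotents of $\FF_2[\Sigma]$. Their images in $B$ are nonzero, connected and independent, and we are done.

Let $\Sigma$ be infinite. By Fact~\ref{pp}, it has no nontrivial $2$-torus and $O_2^\circ(\Sigma^\circ)=1$. Suppose that it has no nontrivial decent torus. Then $\Sigma^\circ$ has no involutions, by Fact~\ref{even}. A nontrivial connected abelian subgroup $A\leqslant \Sigma$ is then not a $2$-group, so it acts nontrivially on some $A$-minimal section of $B$. Facts~\ref{fields} and \ref{tori} now give a nontrivial decent torus, a contradiction.

So a maximal decent torus $T$ of $\Sigma$ is nontrivial. The proper subgroup $C_B(T)$ is the centraliser of a finite group of odd order, hence connected. It contains $L$, since $\Sigma^\circ$ centralises $L$. As $\Sigma=\Sigma^\circ N_\Sigma(T)$, induction applies to the action of $N_\Sigma(T)$ on $C_B(T)$.
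\end{proof}

\begin{lemma}\label{span}
If $k<m$, then $X^{\otimes k}$ lies in the $\FF_2$-span of $\{A^{\otimes k}:A\in\GL_m(2)\}$ for every $m\times m$ matrix $X$ over $\FF_2$.
\end{lemma}

\begin{proof}
We use induction on the nullity $j\geqslant1$ of $X$. Multiplying on both sides by invertible matrices, we may assume that $X=I+P$, where $P$ is the matrix of a permutation with $j$ cycles. For a diagonal matrix $D$, the nullity of $D+P$ is the number of cycles on which $D$ is the identity. This is less than $j$ unless $D=I$. The entries of $(D+P)^{\otimes k}$ have degree less than $m$ in the $m$ diagonal entries of $D$. Hence $\sum_D(D+P)^{\otimes k}=0$, and the result follows.
\end{proof}

\begin{proposition}\label{two}
Theorem~\ref{class} holds if $V$ is $2$-unipotent.
\end{proposition}

\begin{proof}
Let $\gamma_k$ be the terms of the lower central series of $V$. For $k\leqslant\min(c,m)$, the group $B=\gamma_k/\gamma_{k+1}\gamma_k^2$ is nontrivial, connected and elementary abelian. It suffices to show that $\rk(B)\geqslant\binom mk$. This is clear for $k=m$, so let $k<m$.

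The iterated commutator $\beta:V^k\to B$ is a homomorphism in each variable, and its values generate $B$. So it does not vanish on independent generic elements. Define a linear map
\[
\varphi:(\FF_2^m)^{\otimes k}\to B,\qquad \varphi(\epsilon_{i_1}\otimes\dots\otimes\epsilon_{i_k})=\beta(x_{i_1},\dots,x_{i_k}),
\]
and let $L$ be its image. The stabiliser $\Sigma$ of the finite group $\langle x_1,\dots,x_m\rangle$ preserves $L$. Since $\GL_m(2)$ is generated by elementary matrices, each $A^{\otimes k}$ with $A\in\GL_m(2)$ is transported by $\varphi$ to the action of an element of $\Sigma$.

For $S\subseteq\{1,\dots,m\}$, let $p_S$ be the coordinate projection of $\FF_2^m$, and put $\pi_S=\sum_{S'\subseteq S}p_{S'}^{\otimes k}$. This is the projection onto the span of the basis tensors whose set of indices is exactly $S$. By Lemma~\ref{span}, it induces on $L$ an element of the image of $\FF_2[\Sigma]$. For $|S|=k$, these are nonzero orthogonal idempotents. Lemma~\ref{idem} completes the proof.
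\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
By Proposition~\ref{notorus}, $V$ has a $G$-equivariant definable quotient with the same value of $c$ which either has no involutions or is $2$-unipotent. Apply Proposition~\ref{odd} or Proposition~\ref{two} to it.
\end{proof}

\section{Linearisation Theorems}

In this section $V$ is abelian and written additively, and endomorphisms act on the left. We first show that a single root subgroup makes the whole action linear.

\begin{theorem}\label{rootlin}
Let a connected group $G$ act faithfully on a $G$-minimal elementary abelian $p$-group $V$. Let $F$ be an algebraically closed field of rank $1$. Let $c:F\to V$ and $f:V\to F$ be definable additive maps, with $c$ injective, $f$ surjective and $fc=0$. If $G$ contains $R=\{1+c\lambda f:\lambda\in F\}$, then $V$ has a definable $F$-vector space structure for which $G$ is linear.
\end{theorem}

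\begin{proof}
Put $L=c(F)$ and $\phi_g=fgc:F\to F$. By minimality, $V=g_1L+\dots+g_rL$ for some $g_i\in G$. For $h$ generic over the $g_i$, each $hg_i$ is generic, and $f$ cannot vanish on all $hg_iL$. So $\phi_g\neq0$ for generic $g$. We show that $\phi_g$ is then $F$-linear.

Let $g$ be generic. The connected group $A=\langle R,gRg^{-1}\rangle$ acts on $U=L+gL$, which has rank $2$. Suppose that $M\leqslant U$ is connected, $A$-invariant and of rank $1$. If $f(M)\neq0$, then $M=L$, which is absurd. So $M=(U\cap\ker f)^\circ=L$. Symmetrically $M=gL$, a contradiction. Hence $U$ is $A$-minimal. As $R$ acts nontrivially on $U$ and has exponent $p$, Fact~\ref{fields}(a) shows that the group induced by $A$ is not solvable.

By Fact~\ref{small}(a), $U\cong K^2$ for a field $K$ of rank $1$, and $A$ is $K$-linear. The group $R$ induces a full root subgroup. So the maps $c\lambda f|_U$ form a one-dimensional $K$-space of $K$-linear maps $U\to L$. This gives a field isomorphism $\iota:K\to F$ with $\kappa\, c(x)=c(\iota(\kappa)x)$. Likewise, there is $\iota':K\to F$ with $\kappa\, gc(x)=gc(\iota'(\kappa)x)$. Consequently $\phi_g$ is semilinear with automorphism $\alpha_g=\iota\iota'^{-1}$, and $\phi_{g^{-1}}$ is semilinear with automorphism $\alpha_g^{-1}$.

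The automorphisms $\alpha_g(\lambda)=\phi_g(\lambda)/\phi_g(1)$ belong to a uniformly definable family. Two distinct members of the family agree only on a finite subfield, whose size is uniformly bounded. So each member is determined by its restriction to one large finite subfield, and the family is finite. Since $G$ is connected, $\alpha_g$ has the same value $\alpha$ for all generic $g$. Replacing $g$ by $g^{-1}$ gives $\alpha^2=1$. Hence $\alpha=1$ by Fact~\ref{fields}(b).

By minimality, $V_0=\bigcap_{h\in G}\ker(fh)$ is finite. Write it as $\bigcap_{j\leqslant s}\ker(fh_j)$, and define
\[
\Phi:F^r\to V,\quad \Phi(a)=\sum_i g_ic(a_i);\qquad \Psi_u:V\to F^s,\quad\Psi_u(v)=(fh_juv)_j .
\]
For $u$ generic over the $g_i$ and $h_j$, the map $\Psi_u\Phi$ is linear. Its kernel $\Phi^{-1}(V_0)$ is therefore a subspace, hence connected, so $V_0=0$. Thus $V\cong F^r/\ker\Phi$ is a vector space, and every such $\Psi_u$ is linear and injective. Given $g\in G$, choose $u$ generic over $g$ as well. Then $\Psi_ug=\Psi_{ug}$ is linear, and so $g$ is linear.
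\end{proof}

\begin{proposition}\label{oddlin}
Let $p$ be an odd prime and $m\geqslant3$. Let a connected group $G$ act faithfully and generically $m$-transitively on a $G$-minimal elementary abelian $p$-group $V$ of rank less than $2m$. Then $V$ is a definable vector space over an algebraically closed field, and $G$ is linear.
\end{proposition}

\begin{proof}
We construct the subgroup $R$ of Theorem~\ref{rootlin}. By Lemma~\ref{weights}, the elementary abelian $2$-subgroups of $G$ have order at most $2^{\rk(V)}$. So $G$ has no nontrivial $2$-unipotent subgroup.

Let $\Lambda=\langle x_1,\dots,x_m\rangle\cong\FF_p^m$. Its stabiliser induces $\GL_m(p)$ on it. Choose a minimal definable subgroup $\Sigma$ of this stabiliser inducing $\Gamma=\SL_m(p)$, and let $H=C_\Sigma(\Lambda)$. By minimality, every proper definable normal subgroup of $\Sigma$ has central image in $\Gamma$. In particular, $\Sigma$ is perfect. The $p$-part of $(m(m-1))!$ is less than $p^{m(m-1)/2}$, which divides $|\PSL_m(p)|$. Therefore:
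\begin{itemize}
\item[$(*)$] every definable action of $\Sigma$ on at most $m(m-1)$ points is trivial.
\end{itemize}
Let $\bar E\leqslant\Gamma$ be the group of diagonal matrices with entries $\pm1$, and let $\chi_i$ be its character on $x_i$. These $m$ characters are distinct and nontrivial.

\medskip\noindent\emph{Step 1. Every finite $2$-subgroup $A\leqslant H$ which is normal in $\Sigma$ is central in $\Sigma$.}

Take a finite $2$-subgroup $P\geqslant A$ of $\Sigma$ with image $\bar E$. The connected group $C_V(P\cap H)$ has $m$ nonzero weight spaces for $\bar E$. So $\rk C_V(A)\geqslant m$ and $\rk[V,A]\leqslant m-1$.

Suppose that $A$ is abelian. The homogeneous components of the $\FF_p[A]$-module $[V,A]$ are connected, so there are fewer than $m$ of them. By $(*)$, each is $\Sigma$-invariant. On each, $A$ acts through a cyclic quotient, which the perfect group $\Sigma$ centralises. Hence $[A,\Sigma]=1$.

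Now let $A$ be a minimal counterexample. It is not abelian, and its proper $\Sigma$-invariant subgroups are central in $\Sigma$. So $A'\leqslant Z(A)\leqslant Z(\Sigma)$. Choose a simple factor $M_d(\FF_q)$ of $\FF_p[A]$ which acts nontrivially on $V$ and in which $A'$ has nontrivial image. Its $d$ diagonal idempotents have nonzero connected independent images in $[V,A]$, so $d\leqslant m-1$.

Let $\lambda$ be the corresponding character of $Z(A)$. The radical of the form $\lambda([a,b])$ on $A$ is proper and $\Sigma$-invariant, so it equals $Z(A)$. Therefore $|A/Z(A)|=d^2\leqslant(m-1)^2$. By $(*)$, the group $\Sigma$ centralises $A/Z(A)$ as well as $Z(A)$. Being perfect, it centralises $A$, a contradiction.

\medskip\noindent\emph{Step 2. The group $H$ has no involutions.}

Let $T$ be a maximal $2$-torus of $H$. By the Frattini argument and minimality, $T$ is normal in $\Sigma$. Step 1, applied to the subgroups of $T$ killed by $2^k$, shows that $Z=d(T)$ is central in $\Sigma$.

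If $Z\neq1$, then $Z$ acts nontrivially on some $\Sigma$-minimal section $M$ of $V$. The ring generated by $Z$ in $\End(M)$ commutes with $\Sigma$, so its nonzero elements have finite kernels. It therefore acts faithfully on a $Z$-minimal subgroup of $M$. By Fact~\ref{fields}(a) it is a definable field, over which $M$ is finite dimensional and $\Sigma$ is linear. Since $\Sigma$ is perfect, its determinant is trivial. So the connected group $Z$ acts by roots of unity of bounded order, hence trivially, a contradiction.

Thus a Sylow $2$-subgroup $P_0$ of $H$ is finite, and $H^\circ$ has no involutions by Fact~\ref{toral}. By the Frattini argument and Step 1, $P_0\leqslant Z(\Sigma)$. So $H/H^\circ$ is the direct product of $P_0$ and a group of odd order. Factoring out the latter, we obtain a perfect central extension of $\SL_m(p)$ by $P_0$. The Schur multiplier of $\SL_m(p)$ is trivial \cite{steinberg}, so $P_0=1$.

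It follows that each $2$-subgroup of $\Gamma$ lifts isomorphically to $\Sigma$, uniquely up to conjugacy by $H$. By the Frattini argument, normalisers and centralisers of $2$-subgroups lift too. Let $\bar s\in\Gamma$ swap $x_1$ and $x_2$, negate $x_3$, and fix the other $x_i$. Fix a lift $E\langle s\rangle$ of $\bar E\langle\bar s\rangle$.

\medskip\noindent\emph{Step 3. We have $V=L_1\oplus\dots\oplus L_m\oplus C_V(E)$, where $L_i=V_{\chi_i}$ has rank $1$.}

The group $N_\Sigma(E)$ permutes the characters of $E$ as $\Sym(m)$ does. The $L_i$ are nonzero and conjugate, so they have rank $1$. Any other nontrivial character has an orbit of size at least $m$, unless $m=4$, when the orbit has size $3$. This proves the assertion unless $m=4$, $\rk(V)=7$, and three further weight spaces of rank $1$ occur.

In that case let $z\in E$ lift $-1$. Then $C_V(z)$ is the sum of these three spaces, and $z\in Z(\Sigma)$ by minimality. The tensor square of a dihedral group of order $8$ is an extraspecial subgroup of order $32$ in $\SL_4(p)$. Its lift acts on $C_V(z)$ through $\mathbb Z_2^4$, which cannot be faithful in rank $3$. So the kernel of $\Sigma$ on $C_V(z)$ has non-central image in $\Gamma$, and hence equals $\Sigma$. But $E$ acts nontrivially on $C_V(z)$, a contradiction.

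\medskip
Let $\sigma_{ij}\in E$ negate just $x_i$ and $x_j$, and put $U_{ij}=[V,\sigma_{ij}]=L_i\oplus L_j$. Let $K_{ij}$ be the group of elements of $G$ that normalise $U_{ij}$ and centralise $C_V(\sigma_{ij})$. It is normal in $C_G(\sigma_{ij})$ and faithful on $U_{ij}$.

\medskip\noindent\emph{Step 4. Some $\tau\in K_{12}$ fixes $x_1$ and sends $x_2$ to $x_2+ax_1$, with $0\neq a\in\FF_p$.}

The involution $s$ is conjugate to $\sigma_{12}$, so $\rk[V,s]=2$. It swaps $L_1$ with $L_2$ and inverts $L_3$. So it centralises
\[
C=L_4\oplus\dots\oplus L_m\oplus C_V(E).
\]
Thus $\rho=s\sigma_{13}$ lies in $K_{12}\cap\Sigma$, and induces an element of order $4$ in the block $\SL_2(p)$ on $\langle x_1,x_2\rangle$. The group $C_\Sigma(\sigma_{12})$ induces $\GL_2(p)$ on $\langle x_1,x_2\rangle$. Hence $K_{12}\cap\Sigma$ induces all elements of order $4$ in this block. The same holds for $K_{13}$ and $K_{23}$.

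Let $J$ be the group of elements of $\Sigma$ that centralise $C$ and normalise $L_1\oplus L_2\oplus L_3$. It contains these three groups, so it induces the whole block $\SL_3(p)$. Indeed, for $p>3$ the elements of order $4$ generate $\SL_2(p)$. For $p=3$, the monomial ones in the three blocks generate the maximal subgroup $\Sym(4)$ of $\SL_3(3)$ \cite{atlas}, and not all of them are monomial.

By the Frattini argument in $J$, there is $w\in C_J(\sigma_{12})$ which induces $x_2\mapsto x_2+x_1$ and fixes the other $x_i$. It normalises $U_{12}$ and $L_3$. Since $\sigma_{13}$ acts on $L_3$ as $-1$, the commutator $\tau=[\sigma_{13},w]$ centralises $L_3\oplus C$. It has the required properties, with $a=\pm2$.

\medskip\noindent\emph{Step 5. Let $B$ be the group induced by $C_G(\sigma_{12})$ on $U=U_{12}$. Then $U\cong F^2$ for a field $F$ of rank $1$, $B\leqslant\GL_2(F)$, and $B^\circ$ either consists of scalars or contains $\SL_2(F)$.}

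The only connected subgroups of rank $1$ in $U$ invariant under $\sigma_{13}$ are $L_1$ and $L_2$, and $\rho$ swaps them. So $U$ is $B$-minimal. The group $B$ has a section $\GL_2(p)$, so it has no abelian subgroup of index at most $2$. Also $-1\in B^\circ$, because $\sigma_{12}$ lies in a $2$-torus.

If $B^\circ$ is not solvable, then $U$ is $B^\circ$-minimal, and Facts~\ref{small}(a) and \ref{fields}(b) give the assertion.

Otherwise, let $M\leqslant U$ be $B^\circ$-minimal. Then $U$ is the sum of the $B$-conjugates of $M$. By Fact~\ref{fields}, each conjugate is the additive group of a field, on which its normaliser in $B$ acts by scalars. If there were at most two conjugates, $B$ would have an abelian subgroup of index at most $2$. So $\rk(M)=1$, and there are three distinct conjugates $M,M',M''$. An element of the ring generated by $B^\circ$ that kills $M$ maps $U$ into the finite group $M'\cap M''$, and so is zero. Hence this ring is the field $F$ attached to $M$. By Fact~\ref{fields}(b), $B$ is $F$-linear.

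\medskip\noindent\emph{Step 6. The group $K_{12}$ contains a root subgroup.}

The groups $L_1$ and $L_2$ are the eigenspaces of $\sigma_{13}$ on $U$, so $L_i=Fx_i$ for $i=1,2$. Thus $N=\tau-1$ maps $L_2$ onto $L_1$ and kills all other weight spaces.

Suppose that $B^\circ$ consists of scalars. By conjugacy, the same holds for $\sigma_{13}$ and $U_{13}$. So a $2$-torus $T\ni\sigma_{13}$ normalises $L_1$. Then $T$ and $E$ normalise the elementary abelian $p$-group
\[
R_1=\{g\in G:[V,g]\leqslant L_1\leqslant C_V(g)\}.
\]
Now $T$ centralises $R_1/R_1^\circ$, while $\sigma_{13}$ inverts $\tau$. So $\tau\in R_1^\circ$. The weight space of $R_1^\circ$ for $\chi_1\chi_2$ contains $\tau$, and is therefore infinite. For $g$ in this weight space, $g-1$ maps $V_\chi$ into $L_1\cap V_{\chi\chi_1\chi_2}$, which is zero unless $\chi=\chi_2$. So $g\in K_{12}$. Hence $B$ has an infinite subgroup of exponent $p$, which contradicts our supposition.

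Thus $B^\circ\geqslant\SL_2(F)$. The image of $K_{12}$ is a normal subgroup of $B$ containing a transvection, so it contains $\SL_2(F)$. Therefore $1+\lambda N\in G$ for all $\lambda\in F$. Theorem~\ref{rootlin} applies with $c(\lambda)=\lambda x_1$ and $f=c^{-1}N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We treat linear actions first, then minimal ones, and finally the general case.

\begin{proposition}\label{lincase}
Let $V$ be a vector space over an algebraically closed field $F$, and let $G\leqslant\GL(V)$ be definable, connected, irreducible and generically $m$-transitive. If $m\geqslant3$ and $\rk(V)<2m$, then $\rk(F)=1$ and $G\geqslant\SL(V)$.
\end{proposition}

\begin{proof}
Put $d=\dim V$. From $m\rk(V)\leqslant\rk(G)\leqslant d\rk(V)$ we get $d\geqslant m$. Hence $\rk(F)=1$ and $d<2m$.

Let $U$ be the span of $x_1,\dots,x_m$. The action of $\GL_m(F)$ on $V^m$ commutes with $G$, so $N_G(U)$ induces $\GL(U)$. Let $K$ be the kernel of $N_G(U)$ on $V/U$. Since
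\[
\rk\GL(V/U)\leqslant(m-1)^2<m^2-1=\rk\PGL(U),
\]
the image of $K$ in $\GL(U)$ is not central. So it contains $\SL(U)$.

We claim that $K$ contains a root subgroup. The group $C_K(U)$ is an additive subgroup of $\Hom_F(V/U,U)$. It is closed under composition with $\SL(U)$, and hence with its additive span $\End_F(U)$. If $C_K(U)\neq1$, the claim follows.

Otherwise $K$ is faithful on $U$. Choose $k\in K$ inducing $\operatorname{diag}(\lambda,\dots,\lambda,\lambda^{1-m})$, with $\lambda^{m-1}\neq1$. Then $V=U\oplus C_V(k)$. The elements of $K$ inducing the block $\SL_{m-1}(F)$ commute with $k$, so they normalise $C_V(k)$ and hence centralise it. The claim follows again.

Let $G_0\trianglelefteq G$ be generated by the root subgroups in $G$. By Clifford's theorem and connectedness, $V$ is a direct sum of isomorphic irreducible $G_0$-modules. As $G_0$ contains a transvection, there is just one summand. By Fact~\ref{mcl}, $G_0$ is $\SL(V)$ or $\operatorname{Sp}(V)$. In the second case $G$ preserves a symplectic form $\omega$ up to scalars, and so preserves $\omega(x_1,x_2)/\omega(x_1,x_3)$. This is impossible, since some element of $G$ rescales $x_3$ and fixes $x_1$ and $x_2$.
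\end{proof}

\begin{proposition}\label{mincase}
Let a connected group $G$ act faithfully and generically $m$-transitively on a $G$-minimal abelian group $V$ of rank $d<2m$. Then $V\cong F^d$ for an algebraically closed field $F$, and $G$ is $\SL_d(F)$ or $\GL_d(F)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{class}, $d\geqslant m$. If $m=1$, then $d=1$. A nontrivial connected abelian subgroup of $G$ gives $V\cong F^+$ and acts as $F^*$, by Fact~\ref{fields}(a). Then $G=F^*$; see \cite[Fact 2.1]{bbsolvable}.

If $m=2$, then $\rk(G)\geqslant2d$, so $G$ is not solvable by Fact~\ref{fields}(a). Fact~\ref{small} applies, and the adjoint case is excluded because there $\rk(G)\leqslant4$.

Let $m\geqslant3$. By minimality and Proposition~\ref{notorus}, $V$ is torsion-free or elementary abelian. If $V$ is torsion-free or has odd exponent, it is linearised by Fact~\ref{knownlin}(a) or Proposition~\ref{oddlin}. Proposition~\ref{lincase} then gives $\SL_d(F)\leqslant G\leqslant\GL_d(F)$ with $\rk(F)=1$. Since $G$ is connected, it is one of these two groups.

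For exponent $2$ we follow \cite{bbsolvable}. By Fact~\ref{pp}, $G$ has no nontrivial $2$-torus and $O_2^\circ(G)=1$. It has involutions, since $\Sym(m)$ is a section of it. By Fact~\ref{even}, it has a normal quasisimple algebraic subgroup in characteristic $2$. The group $C_V(G)$ is finite, and $G$ acts faithfully on $\bar V=V/C_V(G)$. For $0\neq v\in\bar V$, the subgroup $[v,G]$ is definable, connected, invariant and nontrivial, so it equals $\bar V$. Thus Fact~\ref{knownlin}(b) and Proposition~\ref{lincase} identify the action on $\bar V$. Finally, $\SL_d(F)$ has an element of odd order with no nonzero fixed vector in $\bar V$. Its centraliser in $V$ is finite and connected, so $C_V(G)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $m\geqslant3$ we have $m(m+1)/2\geqslant2m$, so $V$ is abelian by Theorem~\ref{class}. For $m\leqslant2$, the same theorem shows that $V$ is abelian unless $m=2$ and $\rk(V)=3$; here we use that connected groups of rank $1$ are abelian. A non-solvable connected group of rank $3$ has a quotient $\PSL_2(F)$, by Fact~\ref{small}, and this is excluded by Proposition~\ref{notorus}. So (a) holds.

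Let $W$ be maximal among the proper $G^\circ$-invariant definable connected normal subgroups of $V$. By (a), $V/W$ is abelian and $G^\circ$-minimal. By Theorem~\ref{class}, its rank $d$ is at least $m$. If $W'$ were a second such subgroup, then $V/(W\cap W')\cong V/W\times V/W'$ would have rank at least $2m$. So $W$ is unique, and hence $G$-invariant. This proves (b).

By Proposition~\ref{mincase}, $G^\circ$ induces $\SL_d(F)$ or $\GL_d(F)$ on $V/W\cong F^d$. The group $G$ normalises the centraliser $F$ of this group in $\End(V/W)$. So it acts linearly, by Fact~\ref{fields}(b). This proves (c).
\end{proof}

If $\rk(V)\leqslant m$, then $d=m$ and $W=1$. A faithful $G$ then has rank at least $m^2$, so it equals $\GL_m(F)$. This proves Corollary~\ref{nosolv}.

\section{Primitive Groups}\label{primitive}

If a generically $t$-transitive group has a definable connected regular normal subgroup $S$, then a point stabiliser acts generically $(t-1)$-transitively on $S$ by conjugation.

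\begin{proof}[Proof of Corollary~\ref{regular}]
Take $m=t-1$ and $V=S$. In (a), primitivity gives $W=1$ in Theorem~\ref{main}, and the point stabiliser is connected. In (b), we may assume that $t\geqslant2$. Theorem~\ref{class} gives $n\geqslant2^{t-1}-1$. Also $n\geqslant3$, so $t\geqslant n$ would give $n<2m$, contrary to Theorem~\ref{main}(a).
\end{proof}

The proof of Theorem~\ref{linear} builds on two ideas from \cite{borche}: the bound on tori in the next lemma, and the action of symmetric groups on maximal $2$-tori of stabilisers. Recall that an infinite generically $2$-transitive set has degree $1$ \cite[Lemma 1.8]{borche}. In a transitive permutation group on a set of degree $1$, only the identity fixes a generic subset \cite[Section 4]{altwis}. For a definable divisible abelian group $D$, let $O(D)$ be its largest definable torsion-free subgroup.

\begin{lemma}{\rm \cite[Lemma 3.11]{borche}}\label{torusrank}
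Let $G$ be a transitive permutation group on a set $X$ of degree $1$, and let $D\leqslant G$ be definable, divisible and abelian. Then $\rk(D/O(D))\leqslant\rk(X)$.
\end{lemma}

\begin{proof}
The torsion subgroup of $D$ is countable. A point $x$ generic over it has torsion-free stabiliser in $D$, so $D_x\leqslant O(D)$.
\end{proof}

\begin{lemma}\label{three}
A finite $3$-group $P$ acting faithfully on a divisible abelian group $D$ is generated by at most $\rk(D)$ elements.
\end{lemma}

\begin{proof}
The algebra $\mathbb Q[P]$ is a product of matrix algebras over number fields \cite{roquette}. Let $M_{k_i}(K_i)$ be the factors that survive in $\mathbb Q\otimes\End(D)$. Suitable integer multiples of their diagonal idempotents have nontrivial connected images in $D$, whose sum is almost direct. So $\sum k_i\leqslant\rk(D)$, and $P$ has a faithful complex representation of degree at most $\rk(D)$. A finite $3$-group with a faithful complex representation of degree $k$ is generated by $k$ elements \cite[Theorem A]{isaacs}.
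\end{proof}

\begin{proposition}\label{oddtype}
Theorem~\ref{linear} holds for faithful actions of connected groups with no nontrivial $2$-unipotent subgroup.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_t$ be independent generic points. Let $G_k$ and $\Sigma_k$ be the pointwise and setwise stabilisers of $\{x_1,\dots,x_k\}$, so that $\Sigma_k/G_k\cong\Sym(k)$. Choose maximal $2$-tori $T_k\leqslant G_k$ with $T_0\geqslant\dots\geqslant T_t$, and put $T_{t+1}=1$. Set
\[
D_k=d(T_k)/O(d(T_k)),\qquad r_k=\rk(D_k).
\]
For $j\leqslant k$, the group $D_k$ embeds in $D_j$, and its $2$-torsion is a copy of $T_k$. So $T_j>T_k$ implies $r_j>r_k$. By Lemma~\ref{torusrank}, $r_0\leqslant n$.

By the Frattini argument, $N_{\Sigma_k}(T_k)$ induces $\Sym(k)$. So $C_{\Sigma_k}(T_k)$ induces a normal subgroup of $\Sym(k)$. For $5\leqslant k\leqslant t$, call $k$ \emph{good} if this subgroup contains $\Alt(k)$, and \emph{bad} if it is trivial.

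\emph{If $k$ is good, then $r_{k-4}>r_k$.} The group $G_{k-4}^\circ$ is generically $4$-transitive. So it has an element $w$ inducing a double transposition on $x_{k-3},\dots,x_k$. Adjusting by $G_k^\circ$, we may assume that $w$ normalises $T_k$. Choose $c\in C_{\Sigma_k}(T_k)$ inducing a $3$-cycle on three of these four points. Then $[c,w]$ lies in $G_{k-4}^\circ$, centralises $T_k$, and induces a double transposition. So does some $2$-element of $d([c,w])$. This element is not in $T_k$. By Fact~\ref{toral}, $T_k$ is not a maximal $2$-torus of $G_{k-4}^\circ$, as required.

If there is no bad index, we obtain $n\geqslant\lfloor(t-1)/4\rfloor$, so $t\leqslant4n+4$. Otherwise let $k$ be the largest bad index. The good indices above it give
\[
r_{k+1}\geqslant\lfloor(t-k-1)/4\rfloor .
\]

Put $M=C_{\Sigma_k}(T_{k+1})$. It induces at least $\Alt(k)$, because $k+1$ is good or $k=t$. Since $T_k$ is a maximal $2$-torus of $M\cap G_k$, the group $N=N_M(T_k)$ also induces at least $\Alt(k)$. As $k$ is bad, the finite group $N/C_N(T_k)$ has $\Alt(k)$ as a section. It therefore has a $3$-subgroup $P$ which maps onto $\mathbb Z_3^{\lfloor k/3\rfloor}$.

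Now $P$ is faithful on $D_k$ and trivial on $D_{k+1}$. It is thus faithful on $D_k/D_{k+1}$: an element of its kernel would give a homomorphism from a divisible group to a group of finite exponent. By Lemma~\ref{three}, $r_k-r_{k+1}\geqslant\lfloor k/3\rfloor$. Hence
\[
n\geqslant\lfloor k/3\rfloor+\lfloor(t-k-1)/4\rfloor .
\]
As $k\geqslant5$, this gives $t\leqslant4n+4+k-4\lfloor k/3\rfloor\leqslant4n+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
We may assume that $t\geqslant2$ and that the group $G$ is connected. Let $M$ be a proper definable subgroup of maximal rank containing a point stabiliser. The action on $G/M$ is generically $2$-transitive, so $M^\circ$ is not normal. Then $N_G(M^\circ)$ is a maximal definable subgroup. Passing to its coset space does not increase $n$. So we may assume that the action is faithful and definably primitive.

If $G$ has a definable regular normal subgroup, then $t-1\leqslant n$ by Theorem~\ref{class}. Otherwise, by the theorem of Macpherson and Pillay \cite[Theorem 1.1]{macpill}, $G$ has a definable simple normal subgroup with trivial centraliser. By Fact~\ref{even}, either Proposition~\ref{oddtype} applies, or $G$ is a simple algebraic group over a field $K$ of characteristic $2$.

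In the last case let $r$ be the Lie rank and $h$ the Coxeter number, so that $h\leqslant4r$. Lemma~\ref{torusrank} and Fact~\ref{fields}(b), applied to a maximal torus, give $r\rk(K)\leqslant n$. Hence
\[
tn\leqslant\rk(G)=r(h+1)\rk(K)\leqslant(h+1)n,
\]
and $t\leqslant4r+1\leqslant4n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{base}]
We recall the argument of \cite[Section 2]{borche}. Let $t$ be the largest degree of generic transitivity. For a generic $k$-tuple $A$ and a point $x$ generic over it, let $Y(A)$ be the orbit of $x$ under $G_A^\circ$, and let $s_k$ be its rank. The sequence $s_k$ is non-increasing, and $s_t<n$.

Suppose that $s_k=s_{k+1}>0$. Changing the entries of $A$ one at a time, we see that $Y(A)$ is independent of $A$, up to a set of smaller rank. The definable subgroup preserving $Y(A)$ up to such a set therefore contains $G_x$ and $G_A^\circ$. By primitivity it is $G$, which forces $s_k=n$.

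So from $k=t$ onwards the sequence decreases strictly until it reaches $0$. Hence the stabiliser of $t+n-1$ independent generic points is finite, and that of $t+n$ such points is trivial. Moreover, $\rk(G)=\sum_k s_k\leqslant tn+\binom n2$. It remains to substitute $t\leqslant4n+5$.
\end{proof}

Theorem~\ref{linear} falls short of the conjectured bound $n+2$. The factor $4$ comes from the good indices in Proposition~\ref{oddtype}, where four points are needed to enlarge the torus. For actions on groups, Theorem~\ref{class} gives an exponential bound when $V$ is not nilpotent, but we expect that this case does not occur at all.

\begin{conjecture}
A connected group of finite Morley rank which admits a definable generically $2$-transitive group of automorphisms is nilpotent.
\end{conjecture}

\end{document}
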